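# A short proof that binary codes correct any fraction p < 1 of oblivious deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Li proved that, for every $p<1$, binary codes of positive rate with a randomized encoder can correct any pattern of $pn$ deletions chosen independently of the encoder's coins. We give a proof of under a page whose only outside tool is Hoeffding's inequality. We take a greedy deletion code over a large alphabet, read each letter as the bias of a coin, and transmit a constant number of tosses of that coin. The rate improves from doubly exponentially small to polynomial in $1-p$. Two short supplements recover the deterministic average-case form of the theorem and give explicit codes with polynomial-time decoding.

## 1. Introduction

For a word $x$ of length $n$ and a set $S\subseteq[n]=\{1,\dots,n\}$, let $x_S$ be the subsequence of $x$ at the positions in $S$. An *oblivious* deletion channel fixes a set $S$ of surviving positions and delivers $x_S$. The set may depend on the code and the message, but not on the encoder's private randomness. The decoder knows neither $S$ nor that randomness.

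Throughout, $p\in(0,1)$ is the deletion fraction and $\delta=1-p$.

**Theorem 1.** *For every $p\in(0,1)$ there is $\rho=\Omega(\delta^6/\log(2/\delta))$ with the following property. For all sufficiently large $n$ there are an integer $t\ge\rho n$, a randomized encoder $\mathrm{Enc}:\{0,1\}^t\to\{0,1\}^n$ and a deterministic decoder $\mathrm{Dec}$ such that*

$$\Pr\big[\mathrm{Dec}(\mathrm{Enc}(\mu)_S)\ne\mu\big]\le 2^{-t}$$

*for every message $\mu\in\{0,1\}^t$ and every $S\subseteq[n]$ with $|S|\ge\delta n$.*

### Previous work

With some positive rate and error $o(1)$, this is the main theorem of Guruswami and Li [5, Theorem 1.2]. Their rate is $2^{-2^{\Theta(1/\delta^2)}}$. Theirs is the only earlier proof I know of. Con and Li [3], who study a constant number of oblivious deletions, describe [5] as the only previous explicit study of the model.

For $p<\sqrt2-1$, positive rate already follows from the worst-case deletion codes of Bukh, Guruswami and Håstad [1]. Worst-case binary codes cannot reach $p\ge1/2$, since an adversary who sees the codeword can delete all its zeros or all its ones.

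The proof in [5] uses deterministic inner words that oscillate at widely separated scales. It proceeds through:

- a bound on how many scales a deletion pattern can destroy;
- an auxiliary matching relation that approximates the subsequence relation;
- a submartingale estimate for that relation;
- the removal of "easily disguised" words;
- a high-moment bound for random induced subgraphs;
- a reduction from maximal error to average error.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of these steps. It rests on one observation: after oblivious deletions, independent tosses of a coin are still independent tosses of the same coin. So a binary channel can carry a noisy version of an arbitrarily large alphabet. Over a large alphabet, the greedy algorithm already handles a deletion fraction close to 1.

Sections 3 and 4 are supplements and are not needed for Theorem 1.

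- Section 3 reproves the intermediate result of [5] on deterministic codes with subsequence decoding, at a singly exponentially small rate.
- Section 4 gives explicit polynomial-time codes. This answers Open Problem 3 of [5].

The paper [5] also contains a separate result on online deletions, which we do not discuss.

### Credit for the ingredients

The greedy outer code is standard; see [6]. Large-alphabet outer codes with short common subsequences are used in [1]. Sending information in the bias of independent bits is familiar from permutation channels [8]. Christ and Gunn [2] use the related device of a random block with prescribed majority against random deletions. Separating inner words by their numbers of runs, which is one half of Lemma 3 below, is the technique used in [1, 5].

We use Hoeffding's inequality [7] in the following form. Let $X$ be a sum of independent random variables, the $i$th confined to an interval of length $c_i$. For $\lambda>0$, each of the events $X\ge\mathbb EX+\lambda$ and $X\le\mathbb EX-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i c_i^2)$.

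## 2. Proof of Theorem 1

Put $s=\lceil2/\delta\rceil$ and $q=15s^2$, and let $A=\{1/q,2/q,\dots,1\}$. Fix an integer $L$ so large that

$$2(L+1)^s\,e^{-L/(2q^2)}\le\tfrac12. \tag{1}$$

For message length $t$, let $k=st$ and $n=kL$. Note that $\delta n\ge2tL$.

**Outer code.** A word of $A^k$ shares a subsequence of length $t$ with at most

$$\binom kt^2q^{k-t}\le(es)^{2t}q^{k-t}\le q^k/2^t$$

words of $A^k$, itself included. Choosing words greedily therefore gives a set $C\subseteq A^k$ of $2^t$ words, no two of which have a common subsequence of length $t$. Identify the messages with the words of $C$.

**Encoder.** Given $u\in C$, replace each letter by a *block* of $L$ copies of it, obtaining $\bar u\in A^n$. Send independent bits $x_1,\dots,x_n$ with $\Pr[x_i=1]=\bar u_i$.

**Decoder.** Suppose $y\in\{0,1\}^m$ is received. A *candidate for* $v\in C$ is a subsequence of $\bar v$ of length $m$, viewed as a vector in $\mathbb R^m$. Output the message with the candidate nearest to $y$ in Euclidean distance, breaking ties by a fixed rule.

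**Analysis.** Fix $u\in C$ and $S\subseteq[n]$ with $m=|S|\ge\delta n\ge2tL$. Since $S$ is fixed, $y=x_S$ has independent coordinates. Its mean is $z=\bar u_S$, which is a candidate for $u$. The decoder can err only if some candidate $w$ for some $v\ne u$ is at least as close to $y$ as $z$ is.

*(a) There are few candidates.* A candidate for $v$ is determined by how many letters it keeps from each block. So there are at most $2^t(L+1)^{st}$ candidates in all.

*(b) Wrong candidates are far from $z$.* Let $w$ be a candidate for $v\ne u$, and suppose that $z$ and $w$ agree in $tL$ coordinates. Take every $L$th of these coordinates. The $t$ chosen coordinates are pairwise at least $L$ apart, so they come from distinct blocks of $\bar u$ and from distinct blocks of $\bar v$. They thus spell a common subsequence of $u$ and $v$ of length $t$, a contradiction. Hence $z$ and $w$ differ in at least $m-tL\ge tL$ coordinates, and

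$$\|w-z\|^2\ge tL/q^2.$$

*(c) A far candidate rarely wins.* The inequality $\|y-w\|\le\|y-z\|$ is equivalent to

$$\sum_i(y_i-z_i)(w_i-z_i)\ge\tfrac12\|w-z\|^2.$$

The summands are independent with mean zero, and the $i$th lies in an interval of length $|w_i-z_i|$. By Hoeffding's inequality, for every fixed $w\in\mathbb R^m$,

$$\Pr\big[\|y-w\|\le\|y-z\|\big]\le e^{-\|w-z\|^2/2}. \tag{2}$$

By (a), (b), (c) and a union bound, the error probability is at most

$$2^t(L+1)^{st}\,e^{-tL/(2q^2)}\le2^{-t},$$

where the last step is (1).

**Rate and length.** Condition (1) holds for some $L=O(s^5\log s)$, so the rate is $t/n=1/(sL)=\Omega(\delta^6/\log(2/\delta))$.

This covers lengths divisible by $sL$. For an arbitrary large $n$, take the code for $\delta/2$ at a length $n'\in[n,2n]$ and send only its first $n$ bits. Any $S\subseteq[n]$ with $|S|\ge\delta n$ is a subset of $[n']$ of size at least $(\delta/2)n'$, so the same bound applies. ∎

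## 3. Deterministic codes and subsequence decoding

Guruswami and Li deduce their theorem from a more combinatorial statement [5, Theorem 2.2]. In that statement the received word must usually be a subsequence of no other codeword. The outer code above gives this too, with a different random block.

**Theorem 2.** *For every $p\in(0,1)$ and infinitely many $n$, the following exist with rate $2^{-O(\delta^{-2}\log(2/\delta))}$.*

1. *A randomized encoder such that, for every message $\mu$ and every $S\subseteq[n]$ with $|S|\ge\delta n$, the probability that $\mathrm{Enc}(\mu)_S$ is a subsequence of some possible encoding of another message is at most $2^{-\Omega_p(n)}$.*
2. *A code $D\subseteq\{0,1\}^n$ such that, for every $S\subseteq[n]$ with $|S|\ge\delta n$, the fraction of $x\in D$ for which $x_S$ is a subsequence of another word of $D$ is at most $2^{-\Omega_p(n)}$.*

Keep $s$, $q$, $k=st$ and $C$ from Section 2. Now put

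$$h=4s,\qquad R=3h,\qquad L=R^{2q+2},\qquad n=kL,$$

and rename the $q$ letters as $R^2,R^3,\dots,R^{q+1}$.

For a letter $N$, divide $[L]$ into $N$ equal intervals, called *frames*. Divide each frame into $N$ equal intervals, called *cells*. An *$N$-block* is a binary word of length $L$ in which exactly one cell of each frame, its *pulse*, is filled with ones, and all other bits are zero. In a *random* $N$-block the pulses are chosen uniformly and independently.

An $N$-block has exactly $L/N$ ones. It has at most $N$ runs of ones, so it contains $(10)^d$ as a subsequence only if $d\le N$. Thus larger letters have too few ones to imitate $N$, and smaller letters have too few runs.

**Lemma 3.** *Let $B$ be a random $N$-block, and fix $W\subseteq[L]$ with $|W|=L/h$. With probability at least $6/7$, the word $B_W$ is not a subsequence of any $N'$-block for any letter $N'\ne N$.*

*Proof.* Let $X_j\in[0,1]$ be the fraction of the $j$th pulse that lies in $W$, with one exception: set $X_j=0$ if that pulse is the last cell of its frame that meets $W$. Let $X=X_1+\dots+X_N$. The summands are independent.

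Each position lies in a pulse with probability $1/N$, and pulses have length $L/N^2$. So without the exception, $X$ would have mean $N/h$. In each of the $N$ frames the exception has probability at most $1/N$. Hence

$$\mathbb EX\ge N/h-1=3N/R-1\ge2N/R.$$

By Hoeffding's inequality, $\Pr[X\le N/R]\le e^{-2N/R^2}\le e^{-2}<1/7$.

Suppose that $X>N/R$. Then $B_W$ has at least $XL/N^2>L/(RN)$ ones, which rules out every $N'\ge RN$. Also, each frame with $X_j>0$ contributes to $B_W$ a one and a later zero. So $B_W$ contains $(10)^d$ as a subsequence for some $d\ge X>N/R$, which rules out every $N'\le N/R$. ∎

*Proof of Theorem 2.* Encode $u\in C$ as the concatenation $x$ of $k$ independent blocks, the $i$th being a random $u_i$-block. The rate is $1/(sL)$, which is of the stated size.

Fix $S$ with $|S|\ge\delta n\ge2tL$. In each block, cut the surviving positions into consecutive groups of $L/h$, called *windows*, ignoring the fewer than $L/h$ left over. Since $th=4k$, there are at least $2th-k=7k$ windows.

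Call a window *good* if the conclusion of Lemma 3 holds for it. The number of good windows has mean at least $6k$. It is a sum of $k$ independent terms in $[0,h]$, one for each block. So it is at least $5k$, except with probability at most $\eta=e^{-2k/h^2}$.

Suppose there are at least $5k$ good windows, and that $x_S$ is a subsequence of a possible encoding $x'$ of some $v\in C$. Fix an embedding of $x_S$ in $x'$. Each of the $k-1$ block boundaries of $x'$ splits the image of at most one window. So at least $4k=th$ good windows each land inside a single block of $x'$. If such a window comes from block $i$ of $x$ and lands in block $j$ of $x'$, then $u_i=v_j$, because the window is good.

A block of $x$ or of $x'$ holds at most $h$ of these windows. Taking every $h$th one therefore gives a common subsequence of $u$ and $v$ of length $t$. Hence $v=u$, which proves part 1.

For part 2, let $D$ consist of one independently sampled encoding of each $u\in C$. These $2^t$ words are distinct, because the number of ones in a block determines its letter.

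For fixed $S$, the bad event of part 1 for $u$ depends only on the sample for $u$. So these $2^t$ events are independent, and each has probability at most $\eta$. By Hoeffding's inequality, the probability that more than a fraction $\eta+2^{-t/3}$ of them occur is at most $\exp(-2\cdot2^{t/3})$. This is less than $2^{-n}$ for large $t$. By a union bound over $S$, some choice of $D$ works for every $S$. ∎

## 4. Explicit codes with polynomial-time decoding

**Theorem 4.** *For every fixed $p\in(0,1)$ there is an explicit family of binary codes, with randomized encoding and rate $(\delta/2)^{O(1)}$, that corrects up to $pn$ oblivious deletions with error probability at most $2^{-\Omega_p(n)}$ for every message. Construction, encoding and decoding take time polynomial in $n$.*

Only this section uses a result from the coding literature, namely the following theorem on worst-case errors over large alphabets.

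> **Theorem** ([4, Section IV]). For every $\varepsilon>0$ there is a family of codes with alphabet size $\mathrm{poly}(1/\varepsilon)$ and rate $\Omega(\varepsilon^5)$ such that the code of length $k$ can be constructed, encoded, and decoded from any $(1-\varepsilon)k$ insertions and deletions, all in time $k^{\mathrm{poly}(1/\varepsilon)}$.

*Proof of Theorem 4.* Take such a code $C$ with $\varepsilon=\delta/2$ and length $k\ge4/\delta$. Identify its alphabet $A$ with a subset of $\{1/q,\dots,1\}$, where $q=(2/\delta)^{O(1)}$ is a power of two. The biased bits can then be sampled exactly from fair coins. Choose $L=(2/\delta)^{O(1)}$ with

$$q(L+1)\,e^{-\delta L/(32q^2)}\le\tfrac12, \tag{3}$$

and encode as in Section 2, with $n=kL$. The rate is $\Omega(\delta^5/L)$.

Given $y\in\{0,1\}^m$, the decoder finds a word $w$ nearest to $y$ among all words of length $m$ of the form

$$a_1^{\ell_1}\cdots a_k^{\ell_k},\qquad a_i\in A,\quad 0\le\ell_i\le L, \tag{4}$$

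where exponents denote repetition. This takes polynomial time by dynamic programming. Indeed, the least squared distance $F(i,j)$ from $y_1\cdots y_j$ to such a word with $i$ pieces satisfies

$$F(i,j)=\min_{a\in A,\ 0\le\ell\le\min(L,j)}\Big(F(i-1,j-\ell)+\sum_{b=j-\ell+1}^{j}(y_b-a)^2\Big),$$

with $F(0,0)=0$ and $F(0,j)=\infty$ for $j>0$.

For each $r\in[L]$, the decoder then runs the decoder of $C$, within its time bound, on

$$w^{(r)}=w_r\,w_{r+L}\,w_{r+2L}\cdots.$$

It outputs the most frequent answer.

To prove correctness, fix $u\in C$ and $S$ with $|S|\ge\delta kL$. The word $z=\bar u_S$ has the form (4), and there are at most $(q(L+1))^k$ words of that form. By (2), (3) and a union bound, except with probability at most $2^{-k}$, the words $w$ and $z$ differ in fewer than $\delta kL/16$ coordinates.

In that case, for more than half of the $r\in[L]$, the words $w^{(r)}$ and $z^{(r)}$ differ in fewer than $\delta k/8$ coordinates. The letters of $z^{(r)}$ come from distinct blocks of $\bar u$, so $z^{(r)}$ is a subsequence of $u$. Its length is at least $\delta k-1$. For each such $r$, the word $w^{(r)}$ is therefore obtained from $u$ by at most

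$$(1-\delta)k+1+2\cdot\frac{\delta k}{8}\le\Big(1-\frac\delta2\Big)k$$

insertions and deletions. So more than half of the answers equal $u$. ∎

We have not optimized the exponents. The question from [5] of whether rate $\Omega(1-p)$ is achievable against oblivious deletions is not settled here.
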